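# Single-determinant density functional theory for inhomogeneous fractional quantum Hall systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the fractional quantum Hall effect (FQHE) the orbitals of a Landau level are partly occupied. Density functional calculations for the electrons have therefore used ensembles of Slater determinants, generated by an empirical averaging scheme in which the exchange-correlation cusps are smoothed. We prove that averaging converges with the cusps left exact. We then prove that the ensemble can be replaced by one determinant. For an $N$-electron dot with extensively fractional occupations, a single determinant has the kinetic energy of the ensemble and reproduces its density with an error $e^{-cN}$. In the lowest Landau level no determinant does better than $e^{-CN}$. Both bounds hold for Laughlin's state. The construction extends the Schur–Horn theorem for projectors from the diagonal of a matrix to a band.

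## I. Introduction

A two-dimensional electron gas in a strong perpendicular field becomes incompressible at certain fractional values of the filling factor $\nu=2\pi\ell_B^2\rho$, where $\rho$ is the density and $\ell_B$ the magnetic length [1]. At $\nu=1/q$, with $q$ odd, the liquid is described by Laughlin's wavefunction [2]

$$\Psi_q\propto\prod_{i<j}(z_i-z_j)^q\,e^{-\sum_k|z_k|^2/2},\qquad z=\frac{x+iy}{\sqrt2\,\ell_B}.\tag{1}$$

Other fractions are understood as filled levels of composite fermions [3]. In the energy of the uniform gas, each fraction appears as a cusp.

None of these states is a Slater determinant of electrons. Kohn–Sham (KS) theory [4], however, asks only for a determinant with the right density. Not every density is that of a noninteracting ground-state determinant [5], and FQHE densities are regarded as an extreme case of this failure. We will show that the failure is real but exponentially small.

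## II. Finite systems

Inhomogeneous FQHE systems quickly outgrow exact diagonalization. Ferconi, Geller and Vignale [6] treated them with a Thomas–Fermi functional containing cusps. Heinonen, Lubin and Johnson [7] introduced an orbital scheme. They argued that a uniform fractional filling requires an ensemble of determinants, and built one by averaging over successive KS iterations. Their evidence for convergence was numerical, and they rounded the cusps to obtain it.

Later work moved to composite fermions [8,9]. Hu and Jain [9] motivate this step by the inability of noninteracting electrons to produce an FQHE density.

Some facts point the other way. Harriman [10] represents any density by a determinant, though without keeping the kinetic energy near its Landau-level value. Occupying every third orbital [11] gives a very flat density in the bulk of a disc, as Dunne observed [12]. That determinant fails at the centre, where $\nu=1$, and it is tied to one profile. We know of no earlier result that treats a whole dot with a general profile, or that determines the best possible error.

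We consider spin-polarized electrons, set $\ell_B=\hbar\omega_c=1$, and measure kinetic energy from the lowest level. Thus $H_0\psi_{m,n}=n\psi_{m,n}$, with angular momentum $m\ge-n$. Let $\mathcal H$ be spanned by the orbitals with $n<R$ and $m<M$. Reference [7] uses $R=4$, and for a dot at fixed filling $M$ is of order $N$. We order the orbitals by $m$ and then by $n$. The projector on a set $J$ of consecutive orbitals is $Q_J$.

An ensemble is described by a one-body density matrix $\gamma$ on $\mathcal H$, with $0\le\gamma\le1$ and $\operatorname{Tr}\gamma=N$. A determinant is a rank-$N$ projector $P$. We define

$$S=\operatorname{Tr}\gamma(1-\gamma),\qquad \Delta(P,\gamma)=\|\rho_P-\rho_\gamma\|_1+|\operatorname{Tr}H_0(P-\gamma)|.\tag{2}$$

Here $S$ measures the amount of fractional occupation. The error $\Delta$ is that of the whole dot, not the error per electron.

**Theorem 1.** *There are constants $C,c>0$, depending only on $R$, with the following properties.*

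*(a) If $\gamma$ is circularly symmetric, some determinant in $\mathcal H$ satisfies*
$$\Delta(P,\gamma)\le CM^Ce^{-cS^2/M}.$$

*(b) If $\gamma$ has no assumed symmetry and $\delta Q_J\le\gamma\le1-\delta Q_J$ for some $J$ and $0<\delta\le\frac12$, some determinant in $\mathcal H$ satisfies*
$$\Delta(P,\gamma)\le CM^Ce^{-c\delta^5|J|^2/M}.$$

*(c) If $R=1$ and $S\ge1$, every determinant, with orbitals in any Landau levels, satisfies*
$$\Delta(P,\gamma)\ge e^{-70M}.$$

*(d) If $R=1$, the bounds (a) and (b) are also achieved by nondegenerate ground states of $H_0+v$, with $v$ a smooth, compactly supported local potential.*

The hypothesis of (b) asks for one annulus of partly occupied orbitals and says nothing about the rest of the dot. When $R=1$, $\delta$ is fixed, and $M$, $S$ and $|J|$ are proportional to $N$, the optimal error is $e^{-\Theta(N)}$. We will verify the hypothesis on $S$ for the state (1).

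## III. Density functional theory approach

### Averaging with exact cusps

The local density functional is

$$\mathcal E[\gamma]=\operatorname{Tr}(H_0+V_{\rm ext})\gamma+\frac{\kappa}{2}\iint\frac{\rho_\gamma(\mathbf r)\rho_\gamma(\mathbf r')}{|\mathbf r-\mathbf r'|}+\int e(\nu_\gamma(\mathbf r))\,d^2r,\tag{3}$$

where $\kappa$ is the Coulomb coupling and $\nu_\gamma=2\pi\rho_\gamma\le R$. We assume that $e$ is Lipschitz, that $e(0)=0$, and that $e'$ is a Hölder continuous function plus finitely many steps at fillings $\nu_j>0$. This allows both the cusps and the $-\nu^{3/2}$ behaviour at low density. Convexity is not assumed.

Let $H[\gamma]$ be the matrix of $H_0+V_{\rm ext}+V_{\rm H}+2\pi e'(\nu_\gamma)$ in $\mathcal H$. Starting from any ensemble $\gamma_1$, let $P_k$ occupy $N$ lowest eigenvectors of $H[\gamma_k]$, with ties broken arbitrarily, and set

$$\gamma_{k+1}=\frac{k\gamma_k+P_k}{k+1}.\tag{4}$$

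For a circular dot in one Landau level this is the running average of Ref. [7]. With several levels we average the projectors, and not just the occupation numbers.

The residual $r(\gamma)=\max_P\operatorname{Tr}H[\gamma](\gamma-P)$ is nonnegative. It vanishes exactly when $\gamma$ solves the ensemble KS equations in $\mathcal H$.

**Theorem 2.** *The energies $\mathcal E[\gamma_k]$ converge, and $r(\gamma_k)\to0$. Every accumulation point of $\gamma_k$ solves the ensemble KS equations with the exact cusps. If there are finitely many solutions, $\gamma_k$ converges to one of them.*

Equation (4) is a Frank–Wolfe iteration [13], as is Cancès's optimal damping algorithm [14]. The usual theory of such iterations requires a differentiable energy. The point here is that (3) is differentiable in spite of the cusps.

*Proof.* On each horizontal line, $\nu_\gamma-\nu_j$ is real analytic and tends to $-\nu_j$ at infinity. So at every $(\gamma,x,y)$ some $x$-derivative, of order $p\ge0$, is nonzero.

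For small $t$ the set $\{|\nu_\gamma-\nu_j|\le t\}$ lies in a fixed disc. By compactness, finitely many neighbourhoods cover the product of this disc with the set of ensembles, and on each of them one such derivative is bounded away from zero. Van der Corput's lemma [15] states that if $|f^{(p)}|\ge c$ on an interval, with $p\ge1$, then $\{|f|\le t\}$ has length at most $C_p(t/c)^{1/p}$. Therefore

$$\operatorname{area}\{|\nu_\gamma-\nu_j|\le t\}\le Ct^\beta$$

for some $\beta>0$, uniformly in $\gamma$.

The step at $\nu_j$ contributes differently to $H[\gamma]$ and $H[\gamma']$ only where $|\nu_\gamma-\nu_j|\le R\|\gamma-\gamma'\|$. Hence the gradient $H[\gamma]$ of $\mathcal E$ is Hölder continuous. After decreasing $\beta$ if necessary,

$$\mathcal E[\gamma_{k+1}]\le\mathcal E[\gamma_k]-\frac{r(\gamma_k)}{k+1}+Ck^{-1-\beta}.$$

Since $\mathcal E$ is bounded, the energies converge and $\sum_k r(\gamma_k)/(k+1)<\infty$.

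Suppose $r(\gamma_k)\ge2\eta>0$ infinitely often. The steps are $O(1/k)$ and $r$ is uniformly continuous. So each time, $r\ge\eta$ holds from step $k$ to step $(1+c)k$, with $c$ independent of $k$, and the sum diverges. Thus $r(\gamma_k)\to0$. The last assertion follows because the steps tend to zero. ∎

### From an ensemble to one determinant

The density hardly depends on matrix elements between distant orbitals, so we are free to change them. Consider $\gamma=\frac13\sum_{m<3N}|\psi_{m,0}\rangle\langle\psi_{m,0}|$. The determinant with orbitals

$$(\psi_{j,0}+\psi_{j+N,0}+\psi_{j+2N,0})/\sqrt3,\qquad 0\le j<N,$$

differs from $\gamma$ only in elements with $|m-m'|\ge N$. We now show that such a replacement is possible in general.

Let the basis vectors carry integer positions, called sites, and fix an integer $b\ge1$. Write $A\simeq B$ if $A$ and $B$ have the same elements between sites at distance at most $b$. Call two vectors *remote* if their supports are more than $b$ apart. For remote vectors, $|u\rangle\langle u'|\simeq0$. An eigenvalue is *fractional* if it lies in $(0,1)$.

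**Theorem 3.** *Let $0\le A\le1$ be a Hermitian matrix on consecutive sites, with integer trace. There is a projector $P\simeq A$ in either of the following cases.*

*(i) $A$ is diagonal and $\operatorname{Tr}A(1-A)\ge40b$.*

*(ii) $\delta Q_J\le A\le1-\delta Q_J$ for an interval $J$ with $|J|\ge6000\,\delta^{-5/2}b$, where $0<\delta\le\frac12$.*

The linear dependence on $b$ is optimal. If $A=\frac12$ in even dimension $d$, then $P$ has rank $d/2$ and contains a nonsingular block of size $b+1$, so $b<d/2$.

The corresponding statement for the diagonal alone is due to Horn and Kadison [16]. We use Horn's theorem in the following form: if a real vector $\lambda$ majorizes $f$, some Hermitian matrix has spectrum $\lambda$ and diagonal $f$. The proof needs three lemmas.

The first is a rank reduction in the spirit of Barvinok and Pataki [17]. The band structure makes its bound independent of the dimension.

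**Lemma 1.** *If $\alpha_0\le A\le\alpha_1$, there is $A'\simeq A$ with $\alpha_0\le A'\le\alpha_1$ and at most $b+1$ eigenvalues in $(\alpha_0,\alpha_1)$.*

*Proof.* Rescale so that $\alpha_0=0$ and $\alpha_1=1$. Let $T_{ij}=1$ for $|i-j|=b+1$, and $T_{ij}=0$ otherwise. Let $A_\tau$ minimize

$$\operatorname{Tr}TB+\tau\sum_{|i-j|\le b}|B_{ij}-A_{ij}|^2$$

over $0\le B\le1$. Then $A_\tau$ also minimizes $\operatorname{Tr}H_\tau B$, where $H_\tau$ is $T$ plus a Hermitian matrix supported on $|i-j|\le b$. So its fractional eigenvectors lie in $\ker H_\tau$.

Row $i$ of $H_\tau\phi=0$ determines $\phi_{i+b+1}$ from earlier components. The kernel therefore has dimension at most $b+1$.

Comparison with $B=A$ shows that any limit point $A'$ as $\tau\to\infty$ satisfies $A'\simeq A$. The bound $\operatorname{rank}A_\tau(1-A_\tau)\le b+1$ passes to the limit. ∎

The second lemma passes fractional remainders along a chain, as in the spectral tetris construction of frames [18]. Give an eigenvector with eigenvalue $f$ the *weight* $f(1-f)$. A *group* is a set of pairwise remote eigenvectors of total weight at least 2.

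**Lemma 2.** *Let $0\le A\le1$. Within an orthonormal eigenbasis choose disjoint groups $G_1,\dots,G_r$ and, for any of the indices $j$, one further vector $w_j$. Suppose that $G_j$ is remote from $G_{j+1}$ and from $w_j$. Then there is a Hermitian $X\simeq0$, supported on the span of the chosen vectors, such that:*

1. *$0\le A+X\le1$;*
2. *on that span, $A+X$ has at most one fractional eigenvalue, with eigenvector in the span of $G_r$;*
3. *$X$ maps vectors orthogonal to all the groups into the span of the groups.*

*Proof.* Consider one group, with eigenvalues $f_i$ and sum $s$. Given any $x_1,x_2\in[0,1)$, write $s=k+x_1+x_2+x_3$ with $k$ an integer and $x_3\in[0,1)$. The weight condition gives $s>2$ and $|G|-s>2$, so $0\le k\le|G|-3$.

We claim that $(1,\dots,1,x_1,x_2,x_3,0,\dots,0)$, with $k$ ones, majorizes $(f_i)$. Let $F_j$ be the sum of the $j$ largest $f_i$. The total weight is at most $(j-F_j)+(s-F_j)$, so

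$$F_j\le\tfrac12(j+s-2).$$

For $j=k+1$ this is $k+\frac12(x_1+x_2+x_3-1)$, which is at most $k+\max x_i$. For $j=k+2$ it is $k+\frac12(x_1+x_2+x_3)$, which is at most $k$ plus the two largest $x_i$. The other inequalities are immediate.

By Horn's theorem we obtain this spectrum by adding elements between distinct members of the group. These members are remote, so the band is unchanged.

Treat the groups in order. In $G_j$, choose $x_1$ to complete the eigenvalue of $w_j$ to an integer, and $x_2$ to complete the $x_3$ of $G_{j-1}$ to an integer. Take zero when there is nothing to complete.

Each completed pair of fractional eigenvalues $x,1-x$ belongs to remote eigenvectors $u,u'$. Adding $\sqrt{x(1-x)}\,(|u\rangle\langle u'|+|u'\rangle\langle u|)$ turns the pair into $0,1$. Only the $x_3$ of $G_r$ remains. Every added term has at least one factor in the span of the groups, and the $w_j$ are coupled only to that span. This gives property 3. ∎

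*Proof of Theorem 3(i).* Divide the sites into consecutive blocks of length $b$, the last possibly shorter. Sites in nonadjacent blocks are remote. We may suppose that the even blocks carry weight at least $20b$. Each block weighs at most $b/4$, so the even blocks split into two families, each of weight at least $9b$.

Distribute each family among $4b$ sets, one block at a time. Each set receives at most one site of the block, and heavier sites go to lighter sets. The weights of the sets then never differ by more than $\frac14$. Each set ends with weight at least $\frac94-\frac14=2$.

Arrange the $8b$ groups in a chain that alternates between the two families. Consecutive groups are remote.

Now insert the sites of the odd blocks one at a time. A site is within distance $b$ of at most $2b$ others. Each of those excludes its own group and the two neighbouring groups. At most $6b$ groups are excluded, so an admissible one always exists.

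Lemma 2 leaves at most one fractional eigenvalue. The trace is an unchanged integer, so there is none. ∎

For case (ii) the eigenvectors need not be localized. We localize them with a version of the IMS formula [19] that is exact on the band.

Put $K=\lceil\pi/\sqrt\delta\,\rceil$ and $\ell=(K-1)b$. Choose disjoint intervals of $\ell$ sites, called *seams*. Suppose the complementary intervals $C_a$, called *cores*, each have at least $b$ sites. Let $I_a$ be $C_a$ together with its adjacent seams.

**Lemma 3.** *There are functions $\chi_a$ supported in $I_a$, with $\chi_a=1$ on $C_a$ and $\sum_a\chi_a^2=1$, with the following property. For every $0\le A\le1$ there is a Hermitian $Y$ such that*

$$\sum_a\chi_aY\chi_a\simeq A,\qquad\|Y-A\|\le\delta/4,$$

*and $Y-A$ is supported within distance $b$ of the seams.*

*Proof.* Divide each seam, together with $b$ sites on either side, into blocks $B_0,\dots,B_K$ of length $b$. With $\theta=\pi/2K$, let the two functions that meet there equal $\cos t\theta$ and $\sin t\theta$ on $B_t$.

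For $|i-j|\le b$, the sum $\sum_a\chi_a(i)\chi_a(j)$ equals $\cos\theta$ when $i$ and $j$ lie in adjacent blocks of this kind. It equals 1 otherwise. Set

$$Y=A+(\sec\theta-1)(Z+Z^*),\qquad Z=\sum_{\rm seams}\sum_{t=0}^{K-1}Q_{B_t}AQ_{B_{t+1}}.$$

The terms of $Z$ have orthogonal ranges and orthogonal domains. Each has norm at most $\frac12$, because $\|A-\frac12\|\le\frac12$. Hence $\|Y-A\|\le\sec\theta-1\le\theta^2\le\delta/4$. ∎

*Proof of Theorem 3(ii).* Put

$$\alpha=\delta/2,\qquad g=\left\lceil\frac{2}{\alpha(1-\alpha)}\right\rceil,\qquad p=(10g+6)\ell.$$

Place a central seam $O$ in $J$. To its left place seams $O_1<\dots<O_{2g+1}$, the last adjacent to $O$. Separate them by cores $C_1,\dots,C_{2g}$ of $p+4\ell$ sites each, and leave $b$ sites of $J$ to the left of $O_1$. Mirror this arrangement on the right.

Since $11\le g\le6/\delta$ and $\ell\le\pi b/\sqrt\delta$, the number of sites required is at most

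$$(40g^2+44g+5)\ell\le45g^2\ell<6000\,\delta^{-5/2}b.$$

*Step 1: split the system in two.* Lemma 3, with $O$ as the only seam, gives

$$A\simeq\chi_LY_L\chi_L+\chi_RY_R\chi_R.$$

Here $Y_L$ and $Y_R$ are the restrictions of $Y$ to the intervals $I_L$ and $I_R$, which overlap in $O$. Each satisfies the inequalities of (ii) on its part of $J$, with $3\delta/4$ in place of $\delta$.

*Step 2: produce localized eigenvectors.* Apply Lemma 3 to $Y_L$ with the seams $O_1,\dots,O_{2g+1}$. The first core $C_0$ consists of all sites to the left of $O_1$, and the last core is $O$. The resulting restrictions $Y_a$ to $I_a$ lie between 0 and 1. For $1\le a\le2g$ they lie between $\alpha$ and $1-\alpha$.

Apply Lemma 1 to $Y_0$ with the bounds $0,1$, and to $Y_1,\dots,Y_{2g}$ with the bounds $\alpha,1-\alpha$. Leave the last restriction unchanged, and call the results $Y_a'$. Then

$$A_L=\sum_a\chi_aY_a'\chi_a\simeq Y_L,\qquad0\le A_L\le1.$$

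An eigenvector of $Y'_a$ supported in $C_a$ is an eigenvector of $A_L$. Vanishing on the seams imposes at most $2\ell$ conditions on each of the two extreme eigenspaces of $Y_a'$. Since $b+1\le2\ell$, at least $|C_a|-4\ell$ orthonormal eigenvectors survive, for each $0\le a\le2g$.

Select all of these in $C_0$; they have eigenvalues 0 or 1. Select exactly $p$ in each of $C_1,\dots,C_{2g}$. The orthogonal complement of the selected vectors has dimension at most

$$4\ell(2g+1)+\ell(2g+2)=p.$$

Diagonalize $A_L$ on this complement and call these eigenvectors *extras*.

Call $C_1,\dots,C_g$ the *outer zone* and $C_{g+1},\dots,C_{2g}$ the *inner zone*. Taking one selected vector from each core of a zone gives a group, since $g\alpha(1-\alpha)\ge2$. Each zone thus supplies $p$ groups. Construct $A_R$ in the same way.

*Step 3: remove the extras.* Work on $\mathbb C^{I_L}\oplus\mathbb C^{I_R}$, where the sites of $O$ occur twice, and put $\tilde A=A_L\oplus A_R$. The isometry $V\phi=(\chi_L\phi,\chi_R\phi)$ preserves positions and satisfies $V^*\tilde AV\simeq A$.

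Form a chain that alternates between left and right inner groups. Attach the left extras to right groups and the right extras to left groups. The required remoteness holds because a seam separates each inner zone from $O$.

Lemma 2 gives $A'=\tilde A+X$ with $X\simeq0$. Its only fractional eigenvectors are those of the outer zones and at most one vector $y$ in an inner zone. All of these vanish on $O$ and so lie in the range of $V$.

*Step 4: return to the original space.* Let $B=V^*A'V$, so that $B\simeq A$ and $0\le B\le1$. The outer-zone vectors and $y$ remain eigenvectors of $B$. The projector $\Gamma=1-VV^*$ has rank $\ell$ and is supported on the two copies of $O$. We have

$$B-B^2=V^*(A'-A'^2)V+V^*A'\Gamma A'V.$$

Hence any further fractional eigenvectors of $B$, orthogonal to those just listed, lie in the range of $V^*A'\Gamma$. There are at most $\ell$ of them.

By construction, the range of $\tilde A\Gamma$ is supported on $O$ and the two adjacent seams. By property 3 of Lemma 2, the range of $X\Gamma$ is supported in the inner zones. So these further eigenvectors, and also $y$, are remote from both outer zones.

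Form a chain that alternates between left and right outer groups, and attach these at most $\ell+1\le2p$ vectors. Lemma 2 leaves at most one fractional eigenvalue in the whole matrix. Its trace is an integer, so it is a projector. ∎

## IV. Applications to quantum dots

### Accuracy of the determinant

We first prove Theorem 1(a) and (b). In case (a), take an eigenbasis of $\gamma$ with definite angular momenta, ordered by $m$. Apply Theorem 3(i) with $b=\lfloor S/40\rfloor$. In case (b), apply Theorem 3(ii) in the orbital basis with $b=\lfloor\delta^{5/2}|J|/6000\rfloor$.

If $b<R$, the claimed bounds hold for any determinant in $\mathcal H$ once $C$ is large. So assume $b\ge R$.

At most $R$ basis vectors share one value of $m$. Therefore $X=P-\gamma$ connects only angular momenta with

$$|m-m'|>b/R-1\ge0.\tag{5}$$

In particular, $P$ and $\gamma$ give exactly the same value to every circularly symmetric one-body operator. This includes the kinetic energy.

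In the lowest level, for $0\le s,s'\le M+2R$,

$$\int|\psi_{s,0}\psi_{s',0}|\,d^2r=\frac{\Gamma(\frac{s+s'}2+1)}{\sqrt{s!\,s'!}}\le\exp\left[-\frac{(s-s')^2}{8(M+2R+1)}\right].\tag{6}$$

The inequality follows from $(\ln\Gamma)''(x)\ge1/x$.

For higher levels, with $k=m+n$,

$$\psi_{m,n}=\frac{e^{-|z|^2/2}}{\sqrt{2\pi\,n!\,k!}}\sum_{j=0}^{\min(n,k)}(-1)^j\,j!\binom nj\binom kj z^{k-j}\bar z^{\,n-j}.$$

So $|\psi_{m,n}|\le CM^C\sum_s|\psi_{s,0}|$, where the sum runs over $\max(m,0)\le s\le m+2R$. The elements of $X$ have modulus at most 1, and there are at most $CM^2$ of them. Equations (5) and (6) then give

$$\|\rho_P-\rho_\gamma\|_1\le CM^Ce^{-cb^2/M},$$

which proves (a) and (b). ∎

The energy (3) is reproduced to the same accuracy if $V_{\rm ext}$ is a circularly symmetric potential plus a bounded one. Indeed, $e$ is Lipschitz and the Hartree potential is at most $C\kappa\sqrt N$. In particular, a solution obtained from Theorem 2 that has extensively fractional occupations, in the sense of (a) or (b), can be replaced by one determinant with an energy error $e^{-cN}$.

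Small values of $S$ are also harmless. Filling the $N$ most occupied natural orbitals changes $\gamma$ by at most $4S$ in trace norm. Using this choice when $S\le C\sqrt{M\ln M}$, and (a) otherwise, gives $\Delta\le C\sqrt{M\ln M}$ for every circularly symmetric ensemble.

The argument for ensembles in Ref. [7] rests on the fact that only $\psi_{0,0}$, among lowest-level orbitals, is nonzero at the origin. It does exclude determinants built from angular momentum eigenstates. Our determinants avoid it by superposing very different angular momenta.

### Optimality

We next prove Theorem 1(c). Let $\varepsilon=\Delta(P,\gamma)$, and assume $\varepsilon\le1$. Let $\Pi$ project on the lowest level. Then $\operatorname{Tr}(1-\Pi)P\le\varepsilon$, so $P-\Pi P\Pi$ has trace norm at most $2\sqrt{N\varepsilon}$. The operator $A=\Pi P\Pi-\gamma$ therefore satisfies

$$\eta:=\|\rho_A\|_1\le3\sqrt{M\varepsilon}.$$

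Let $D(\xi)=e^{\xi a^\dagger-\bar\xi a}$ be the guiding-centre displacement operator. We use two standard identities [20]:

$$\int e^{i\mathbf q\cdot\mathbf r}\rho_A\,d^2r=e^{-|\xi|^2/2}\operatorname{Tr}AD(\xi),\qquad A=\int\frac{d^2\xi}{\pi}\operatorname{Tr}[AD(\xi)]\,D(-\xi),\tag{7}$$

where $\xi$ is linear in $\mathbf q$ and $|\xi|^2=q^2/2$. Thus $|\operatorname{Tr}AD(\xi)|\le\min(\eta e^{|\xi|^2/2},\,2M)$.

For $m,m'<M$, normal ordering gives

$$|\langle m|D(\xi)|m'\rangle|\le e^{-|\xi|^2/2+2|\xi|\sqrt M}.$$

This is at most $e^{-|\xi|^2/4}$ when $|\xi|\ge8\sqrt M$, and the matrix element never exceeds 1. Splitting the integral in (7) at that radius gives

$$|A_{mm'}|\le2\eta e^{32M}+8Me^{-16M}=:\omega.$$

Let $Q$ project on $\mathcal H$ and put $B=QPQ$. The trace norm of $B-\gamma$ is at most $M^{3/2}\omega$. Since $P$ is a projector,

$$\operatorname{Tr}B(1-B)=\operatorname{Tr}QP(1-Q)P\le N-\operatorname{Tr}B\le M^{3/2}\omega.$$

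Also $\operatorname{Tr}B(1-B)-S=\operatorname{Tr}(B-\gamma)(1-B-\gamma)$, which has modulus at most $M^{3/2}\omega$. Hence $1\le S\le2M^{3/2}\omega$.

The condition $S\ge1$ forces $M\ge4$, so $16M^{5/2}e^{-16M}<\frac12$. It follows that $\eta\ge e^{-32M}/(8M^{3/2})$, and

$$\varepsilon\ge\frac{e^{-64M}}{576M^4}\ge e^{-70M}.\qquad∎$$

### Kohn–Sham potentials

To prove Theorem 1(d), we approximate a given lowest-level determinant $P$ arbitrarily well by nondegenerate ground states.

The operators $\Pi w\Pi$, with real $w\in C_c^\infty$, are dense in the self-adjoint compact operators on the lowest level. This fact is due to Berger and Coburn [21]. It also follows from the Hahn–Banach theorem, since a trace-class operator annihilating all of them has zero density and so vanishes by (7).

Choose $w$ with $\Pi w\Pi$ close to $-P$ in norm. As $\lambda\downarrow0$, the Schur complement formula shows that the resolvent of $H_0/\lambda+w$ converges in norm to that of $\Pi w\Pi$, extended by zero.

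So for small $\lambda$ and $v=\lambda w$, the $N$ lowest eigenvalues of $H_0+v$ are negative and separated from the rest of the spectrum. Their projector $P_v$ is close to $P$ in norm, and hence in trace norm. Because these eigenvalues are negative, $\operatorname{Tr}H_0P_v\le\lambda N\|w\|_\infty$, which tends to zero. ∎

Such accuracy forces a small KS gap $E_g$. For a lowest-level ensemble $\gamma$,

$$E_g\operatorname{Tr}P_v(1-\gamma)\le\operatorname{Tr}(H_0+v)(\gamma-P_v)\le\|v\|_\infty\|\rho_{P_v}-\rho_\gamma\|_1.$$

Since $0\le\operatorname{Tr}(P_v-\gamma)^2=2\operatorname{Tr}P_v(1-\gamma)-S$, we find

$$E_g\le\frac{2\|v\|_\infty}{S}\,\|\rho_{P_v}-\rho_\gamma\|_1.\tag{8}$$

The Fermi level is thus degenerate to exponential accuracy, relative to $v$. This agrees with the degeneracy found numerically in Ref. [7].

### The Laughlin droplet

**Corollary.** *For each odd $q\ge3$ there are $c,C>0$ such that, for large $N$, the density matrix $\gamma$ of the state (1) satisfies*

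$$e^{-CN}\le\inf_P\Delta(P,\gamma)\le e^{-cN}.$$

*Proof.* Here $R=1$ and $M=q(N-1)+1$, and $\gamma$ is diagonal with occupations $f_m$. By Theorem 1 it suffices to show that $S\ge cN$. We may assume $S\le N/4$.

Let $F$ project on the orbitals with $f_m>\frac12$. Then

$$\operatorname{Tr}F\ge N-2S\ge N/2,\qquad\operatorname{Tr}F(1-\gamma)\le2S.$$

Put $u=D(z)|0\rangle$ and $u'=D(z)|1\rangle$, and let $c(\cdot)$ denote the fermion annihilation operator. Contraction with $u$ and $u'$ involves only the value and first derivative of the polynomial in (1) at one point. The polynomial vanishes to third order when two electrons meet, so $c(u)c(u')\Psi_q=0$.

Now move the creation operators to the right in

$$0=\langle c^\dagger(Fu')c^\dagger(Fu)\,c(u)c(u')\rangle.$$

The constant term is the Gram determinant $W$ of $Fu$ and $Fu'$. The other three terms give

$$W\le\|c^\dagger(Fu)\Psi_q\|+2\|c^\dagger(Fu')\Psi_q\|.$$

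We have $\|c^\dagger(Fu)\Psi_q\|^2=\langle u,F(1-\gamma)u\rangle$, and likewise for $u'$. Both families resolve the identity with the measure $d^2z/\pi$. With $t=|z|^2$, it follows that

$$\int_0^\infty W^2\,dt\le20S.\tag{9}$$

The components satisfy $|u_m|^2=p_m:=e^{-t}t^m/m!$ and $u'_m=(m-t)u_m/z$. Let $h(t)\le1$ be the sum of $p_m$ over the orbitals of $F$. Then $W=h^2\sigma^2/t$, where $\sigma^2$ is the variance of $m$ under the probabilities $p_m/h$ on those orbitals.

An integer variable whose probabilities are at most $\pi_*$ has variance at least $(\pi_*^{-2}-1)/12$. Poisson probabilities satisfy $p_m\le t^{-1/2}$. Therefore

$$W\ge\tfrac1{12}\left(h^4-1/t\right).$$

Next, $\int h\,dt=\operatorname{Tr}F$ and $\int th\,dt\le M\operatorname{Tr}F$. The regions $t<N/8$ and $t>4M$ thus each carry at most a quarter of $\int h\,dt$, so

$$\int_{N/8}^{4M}h\,dt\ge N/4.$$

Hence $h\ge h_0:=1/(32q)$ on a subset of this interval of measure at least $N/8$. For large $N$ we have $W\ge h_0^4/24$ on that subset, and (9) gives $S\ge cN$. ∎

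The same proof covers any angular momentum eigenstate obtained by multiplying (1) by a symmetric polynomial, provided $M=O(N)$.

## V. Conclusion and summary

We have shown that the averaging approach of Ref. [7] converges without smoothing the exchange-correlation cusps. We have also determined how much accuracy the ensemble adds. One determinant reproduces an extensively fractional FQHE density with an error $e^{-cN}$, at the same kinetic energy. In the lowest Landau level this order is optimal, and it is attained by nondegenerate ground states of local potentials.

These results have limits. The constants are far from optimal, so the bounds are asymptotic and do not yet say anything useful about dots of forty electrons. Theorem 2 gives no rate uniform in $N$, and it assumes that the matrix elements of $V_{\rm xc}$ are integrated exactly. The potentials of Theorem 1(d) are not claimed to be slowly varying or to be self-consistent solutions of (3). We have not addressed the accuracy of the local density approximation itself. Finally, a determinant with the Laughlin density does not carry fractional statistics, for which the composite-fermion formulation [9] remains the natural tool.
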